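# The largest bandwidth of ultrahigh reflection in a waveguide-QED system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how wide a high-reflection window $N$ atoms coupled to a one-dimensional waveguide can produce. In the Markovian regime we prove an upper bound that holds for every $N$ and for arbitrary positions, transition frequencies, couplings and losses. We then solve the chain with a linear frequency gradient in closed form and show that, with a suitable spacing, it attains the bound as $N\to\infty$, for every reflectivity threshold and every loss rate. For reflectivity above 99%, the optimal bandwidth without loss is $0.525N\Gamma_0$, where $\Gamma_0$ is the guided decay rate. External dissipation raises the optimum, up to $0.593N\Gamma_0$. Both values lie below the Bode–Fano limit $0.682N\Gamma_0$, which therefore cannot be approached. Explicit guarantees for finite chains are also given.

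## I. Introduction

A two-level atom in a one-dimensional waveguide is a mirror for a resonant photon, but only over a small fraction of its linewidth [1]. Collective coupling enlarges this range. A Bragg-spaced array acts as one atom with an $N$-fold linewidth [2], and other spacings open a stop band [3]. Wide reflection bands have also been predicted for doped resonator arrays [4] and for arrays with several atoms per unit cell [5].

Wang, He, Liao and Zubairy [6] studied the window in which the reflectivity exceeds 99%. For identical atoms close to the Bragg spacing, they found numerically a width of about $0.17N\Gamma_0$. They also proposed a quarter-wave chain with a frequency step of $0.4\Gamma_0$ between neighbors, which covers about $0.4N\Gamma_0$ in the absence of loss. More recently, Lee, Lin, Jen and Lin [7] redistributed a fixed total coupling along the array, widening the window of twenty atoms from $1.00\Gamma_0$ to $2.62\Gamma_0$. These works examine particular families of arrays and leave open what the best array can do. The standard tool for such questions is the Bode–Fano inequality [8], recently shown to be sharp for multiresonator quantum memories [9]. For atomic mirrors it turns out not to be sharp.

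Here we find the exact optimal bandwidth per atom. We first derive a bound that depends only on the total guided and unguided decay rates. We then show that the graded layout of Ref. [6] reaches this bound for large $N$ if the frequency step is chosen correctly and, when there is loss, the spacing is moved toward the Bragg value. All results are analytical, and the numbers we obtain come from substitution into the formulas.

## II. Limit on collective reflection in a waveguide-QED system

Atom $j=1,\dots,N$ has position $z_j$, transition frequency $\omega_j$, guided decay rate $\Gamma_j>0$ and external dissipation rate $\gamma_j\ge0$. We neglect the propagation delay across the array, so that all propagation phases are evaluated at one wave number $k_0$. The single-excitation effective Hamiltonian is [3,6,7]

$$
H_{jl}=\Big(\omega_j-\frac{i\gamma_j}{2}\Big)\delta_{jl}-\frac i2\sqrt{\Gamma_j\Gamma_l}\,e^{ik_0|z_j-z_l|}. \tag{1}
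$$

With $G=(\omega-H)^{-1}$ and $u_j=\sqrt{\Gamma_j/2}\,e^{ik_0z_j}$, a photon arriving from the left has reflection and transmission amplitudes

$$
r=-i\,u^{T}Gu,\qquad t=1-i\,u^\dagger Gu . \tag{2}
$$

We write $R=|r|^2$ and denote the mean rates by $\Gamma_0=N^{-1}\sum_j\Gamma_j$ and $\gamma=N^{-1}\sum_j\gamma_j$.

Fix a threshold $\rho\in(0,1)$, and let $\Omega$ be the set of real frequencies at which $R\ge\rho^2$. The bandwidth $W$ is the total length of $\Omega$. The upper bound below thus covers several separate windows as well, while the arrays that attain it need only one.

### A. Bound for an arbitrary array

Define

$$
\Phi(\Delta)=\frac{1-e^{-\pi\Gamma_0/\Delta}}{1+e^{-\pi(\Gamma_0+\gamma)/\Delta}} . \tag{3}
$$

This function decreases strictly from 1 to 0 on $\Delta>0$, so $\Phi(\Delta_*)=\rho$ has a unique solution. Our first result is that every array described by Eq. (1) obeys

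$$
\boxed{\,W\le N\Delta_*\,} \tag{4}
$$

(see Appendix A). The quantity $\Delta_*$ increases strictly with $\gamma$ between the limits

$$
\Delta_*\big|_{\gamma=0}=\frac{\pi\Gamma_0}{\ln\frac{1+\rho}{1-\rho}},\qquad
\Delta_*\big|_{\gamma\to\infty}=\frac{\pi\Gamma_0}{\ln\frac{1}{1-\rho}} . \tag{5}
$$

The proof is unchanged if any real symmetric matrix is added to $H$. Direct coherent couplings of this kind therefore cannot beat Eq. (4).

### B. Origin of the bound

Applied to $t$, the Bode–Fano inequality reads $\int\ln|t|^{-2}d\omega\le\pi N\Gamma_0$. It gives $W\le\pi N\Gamma_0/\ln[1/(1-\rho^2)]$, which is weaker than Eq. (4) for all $\rho$ and $\gamma$. That argument uses the causality of only one element of the scattering matrix.

To obtain the sharp result, we consider the geometric mean of the reflection amplitude over the window,

$$
m=\exp\Big(\frac1W\int_\Omega\ln|r|\,d\omega\Big), \tag{6}
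$$

and bound it from both sides:

$$
m\le 1-e^{-\pi N\Gamma_0/W}, \tag{7a}
$$

$$
m\ge\rho\,\big[1+e^{-\pi N(\Gamma_0+\gamma)/W}\big]. \tag{7b}
$$

Equation (7a) says that the total coupling limits the mean reflection. Equation (7b) says that resonances with a finite total linewidth cannot produce a flat spectrum, so the mean must exceed the threshold by a definite margin. Together they give $\rho\le\Phi(W/N)$, which is Eq. (4).

## III. Reaching the limit with a graded chain

We now take $\Gamma_j=\Gamma_0$, $\gamma_j=\gamma$ and

$$
z_j=jd,\qquad \omega_j=\omega_0+j\Delta,\qquad k_0d\equiv\theta\pmod\pi, \tag{8}
$$

with $\Delta>0$ and $0<\theta<\pi$. Quarter-wave spacing corresponds to $\theta=\pi/2$. Small $\theta$ means a spacing just above a Bragg distance. Reversing the gradient is equivalent to replacing $\theta$ by $\pi-\theta$.

### A. Infinite chain

Let $a=e^{-\pi\Gamma_0/\Delta}$ and $b=e^{-\pi(\Gamma_0+\gamma)/\Delta}$. When the chain is extended indefinitely in both directions, its reflectivity converges to (see Appendix B 1)

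$$
R_\infty(\omega)=\frac{(1-a)^2\,e^{-2\theta\gamma/\Delta}}{1+b^2-2b\cos[2\pi(\omega-\omega_0)/\Delta]} . \tag{9}
$$

The minima lie halfway between the atomic frequencies, where the amplitude is

$$
\rho_\infty=e^{-\theta\gamma/\Delta}\,\Phi(\Delta). \tag{10}
$$

The function that limits an arbitrary array therefore also gives the worst-case reflection of the graded chain when $\theta\gamma\to0$.

### B. Finite chain

Define

$$
\alpha=\frac{\Gamma_0}{2\Delta},\qquad \ell=\frac{\alpha}{\sin\theta},\qquad \mu=\frac{\omega-\omega_0}{\Delta}-\alpha\cot\theta .
$$

For every $N$, every $\gamma\ge0$ and $\ell<\mu<N+1-\ell$, the chain $j=1,\dots,N$ satisfies (see Appendix B 2)

$$
\operatorname{artanh}|r|\ \ge\ \operatorname{artanh}\rho_\infty-\operatorname{artanh}\frac{\ell}{\mu}-\operatorname{artanh}\frac{\ell}{N+1-\mu}. \tag{11}
$$

The last two terms are the cost of the two ends.

Let $W_N$ be the supremum of $W$ over all arrays of $N$ atoms with the given $\Gamma_0$ and $\gamma$. Combining Eqs. (4) and (11) gives our main result (see Appendix B 3):

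$$
\boxed{\,N\Delta_*\big[1-O(N^{-1/3})\big]\le W_N\le N\Delta_*\,} \tag{12}
$$

for every fixed $\rho$ and $\gamma/\Gamma_0$. The lower bound is achieved on a single interval, by equally coupled atoms with $\theta=N^{-1/3}$ and $\Delta$ slightly below $\Delta_*$. For $\gamma=0$, quarter-wave spacing suffices and the relative error improves to $O(N^{-1/2})$.

At $\rho^2=0.99$ and $\gamma=0$, the optimal step is $\Delta_*=0.5248\Gamma_0$. The bandwidth per atom is then about three times that of the near-Bragg array of Ref. [6], and 31% above that of the step $0.4\Gamma_0$ used there. No aperiodic arrangement, nonlinear gradient or coupling profile can improve this coefficient.

Table I lists finite examples. The sum of the two end terms in Eq. (11) is convex and symmetric about $\mu=(N+1)/2$. Checking one point $\mu_0$ therefore certifies the whole interval $[\mu_0,N+1-\mu_0]$, whose width in frequency is $(N+1-2\mu_0)\Delta$.

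**Table I.** Windows with $R\ge0.99$ guaranteed by Eq. (11), and the bound of Eq. (4). Widths are in units of $\Gamma_0$.

| $N$ | $\gamma/\Gamma_0$ | $\alpha$ | $\theta$ | $\mu_0$ | Guaranteed width | Upper bound |
|---|---|---|---|---|---|---|
| 20 | 0 | 1.15 | $\pi/2$ | 2.3 | 7.1 | 10.5 |
| 50 | 0 | 1.07 | $\pi/2$ | 3.25 | 20.7 | 26.3 |
| 1000 | 0 | 0.98 | $\pi/2$ | 11.7 | 498 | 525 |
| 1000 | 0.01 | 1.12 | 0.07 | 83 | 372 | 528 |

For comparison, the widths reported without detuning are $2.62\Gamma_0$ at $N=20$ [7] and $8.34\Gamma_0$ at $N=50$ [6].

## IV. Role of external dissipation

Equation (10) shows that the quarter-wave gradient is sensitive to loss. At $\gamma=0.01\Gamma_0$ and $\Delta=0.4\Gamma_0$, its minimum reflectivity is about 92%, in line with the five-atom results of Ref. [6]. No other step restores 99% across the band of the infinite chain. That would require $\Delta\le\Delta_*$, and then the factor $e^{-\pi\gamma/\Delta}$ in $\rho_\infty^2$ is already below 0.95.

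Reducing $\theta$ removes this penalty. The local stop band is then wide, and the photon turns around far ahead of the atoms with which it is resonant. The remaining effect of loss is to lower $b$ in Eq. (9), which fills the dips between the atomic frequencies. The optimum consequently grows with dissipation, as shown in Table II.

**Table II.** Optimal bandwidth per atom for $R\ge0.99$.

| $\gamma/\Gamma_0$ | 0 | 0.01 | 0.1 | 1 | $\to\infty$ |
|---|---|---|---|---|---|
| $\Delta_*/\Gamma_0$ | 0.5248 | 0.5274 | 0.5472 | 0.5927 | 0.5932 |

By Eq. (12), for any fixed $\gamma>0$ and all sufficiently large $N$, a lossy graded chain has a wider window than every lossless array with the same total coupling.

This gain has two costs. First, it needs long chains, because the length $\ell$ in the end terms grows as $1/\theta$. The lossy guarantee in Table I is still below the lossless one. Second, the mirror is one-sided, since a photon arriving from the right sees $\pi-\theta$ in place of $\theta$.

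For $\theta\gamma\ll\Delta\ll\gamma$, Eq. (9) becomes $R_\infty=(1-a)^2$. This is Budden's formula for a plasma wave that meets a cutoff followed by a resonance [10]. Equation (9) is a discrete counterpart of it with arbitrary damping. Equation (4) shows that no array of the form (1) exceeds the bandwidth per atom that Budden's formula gives.

## V. Conclusion

We have shown that the largest high-reflection bandwidth of $N$ atoms on a waveguide is $N\Delta_*$ to leading order, where $\Phi(\Delta_*)=\rho$. A uniformly spaced chain with a linear frequency gradient attains it for every threshold and loss rate. Dissipation increases the optimum, by up to 13% at the 99% threshold.

The results concern single photons and negligible retardation, which for the graded chain requires $N^2\Gamma_0d/v_g\ll1$, with $v_g$ the group velocity. We have not determined the exact optimum at finite $N$, the optimum when all transition frequencies must coincide, or the effect of long delays.

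## Appendix A: Derivation of the bandwidth bound

We use a standard fact [11]: a bounded analytic function on the upper half-plane whose boundary values have modulus at most 1 almost everywhere has modulus at most 1 everywhere. Taking matrix elements between unit vectors extends this to the operator norm of a matrix function.

### 1. Analytic properties

Let $K=(u,u^*)$, an $N\times2$ matrix, and let $D=\operatorname{diag}(\gamma_j)$. At complex frequency $z$, the scattering matrix is

$$
S(z)=I-iK^\dagger GK=\begin{pmatrix}t&r'\\ r&t\end{pmatrix}.
$$

Its diagonal entries agree because $H^T=H$. Equation (1) gives $i(H-H^\dagger)=KK^\dagger+D$. Hence the eigenvalues $\lambda_n$ of $H$ satisfy $\operatorname{Im}\lambda_n\le0$ and $-2\sum_n\operatorname{Im}\lambda_n=N(\Gamma_0+\gamma)$. The same identity gives, for $\operatorname{Im}z>0$,

$$
I-S^\dagger S=K^\dagger G^\dagger(2\operatorname{Im}z+D)\,GK\ge0 .
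$$

Since $S$ is rational, it is a contraction on the real axis as well. As $y\to\infty$,

$$
|t(iy)|^2=1-\frac{N\Gamma_0}{y}+O(y^{-2}),\qquad r(iy)\,r'(iy)=O(y^{-2}). \tag{A1}
$$

The product $B(z)=\prod_n(z-\lambda_n^*)/(z-\lambda_n)$ is bounded and analytic in the upper half-plane and has unit modulus on the real axis. It obeys

$$
|B(iy)|=1-\frac{N(\Gamma_0+\gamma)}{y}+O(y^{-2}). \tag{A2}
$$

Write $r=P/\det(z-H)$, where $P$ is a polynomial of degree at most $N-1$, and continue the reflectivity by $R(z)=r(z)\,r(z^*)^*$. Then

$$
B(z)R(z)=\frac{P(z)P(z^*)^*}{\det(z-H)^2}.
$$

This rational function has no poles in the upper half-plane, is bounded on the real axis, and is $O(z^{-2})$.

We may assume $W>0$. Then $R$ is a nonconstant rational function that vanishes at infinity. Thus $\Omega$ is bounded, and $\rho<|r|<1$ at all but finitely many of its points. In particular, $\rho<m<1$.

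Let $f>0$ be a function on the real axis such that $\ln f$ is bounded and $f=f_\infty$ outside $\Omega$. Its outer function is

$$
f_\infty\exp\Big[\frac i\pi\int_\Omega\frac{\ln(f(\omega)/f_\infty)}{z-\omega}\,d\omega\Big].
$$

The logarithm of its modulus is the Poisson integral of $\ln f$. The modulus therefore lies between $\inf f$ and $\sup f$, and it equals $f$ almost everywhere on the axis.

Let $Q$ be the outer function with boundary modulus $|r|$ on $\Omega$ and $m$ elsewhere. For $0<c<1$, let $U_c$ be the one with boundary modulus 1 on $\Omega$ and $c$ elsewhere. Then $\rho\le|Q|\le1$. Expanding the integral and using Eq. (6), we obtain

$$
|Q(iy)|=m+O(y^{-2}),\qquad |U_c(iy)|=c\Big[1+\frac{W\ln(1/c)}{\pi y}+O(y^{-2})\Big]. \tag{A3}
$$

### 2. Derivation of Eq. (7a)

Consider a matrix $X=\begin{pmatrix}\tau&p'\\p&\tau\end{pmatrix}$ with $s=|p|\in(0,1)$. It is a contraction if and only if

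$$
\Big|s\tau^2+\frac{1-s^2}{s}\,pp'\Big|\le1-s^2-|\tau|^2 . \tag{A4}
$$

Indeed, the right side is the first diagonal entry of $I-X^\dagger X$. Its square minus the square of the left side equals $(1-s^2)\det(I-X^\dagger X)$. In the degenerate case where both sides vanish, $|p'|=s$ and $X$ is unitary.

Let $\zeta$ be an analytic square root of $U_{1-m}$, and define the bounded analytic matrix

$$
X(z)=\begin{pmatrix}\zeta t&\zeta^2rr'/Q\\ Q&\zeta t\end{pmatrix}. \tag{A5}
$$

We claim that $X$ is a contraction almost everywhere on the real axis.

On $\Omega$, the matrix $V=\operatorname{diag}(1,Q/(\zeta r))$ is unitary, $|\zeta|=1$, and $X=\zeta VSV^{-1}$. This proves the claim there.

Outside $\Omega$, we have $|Q|=m$ and $|\zeta|^2=1-m$. After division by $1-m$, condition (A4) for $X$ becomes

$$
\Big|mt^2+\frac{1-m^2}{m}\,rr'\Big|+|t|^2\le1+m. \tag{A6}
$$

Put $s=|r|<m$, disregarding the finitely many zeros of $r$, and put $v=|t|^2/(1-s^2)\in[0,1]$. Condition (A4) for $S$ states that

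$$
rr'=-\frac{s^2t^2}{1-s^2}+\delta,\qquad|\delta|\le s(1-v).
$$

The left side of Eq. (A6) is therefore at most

$$
v\,\frac{m^2-s^2}{m}+(1-v)\frac{(1-m^2)s}{m}+v(1-s^2)\le vm+(1-v)+v\le1+m .
$$

This proves the claim.

It follows that $X(iy)$ is a contraction for every $y>0$. In Eq. (A4) for $X(iy)$, we have $pp'=O(y^{-2})$ and $s=m+O(y^{-2})$. Hence

$$
|U_{1-m}(iy)|\,|t(iy)|^2\le1-m+O(y^{-2}).
$$

By Eqs. (A1) and (A3), the constant terms cancel. The terms of order $1/y$ give $W\ln[1/(1-m)]\le\pi N\Gamma_0$, which is Eq. (7a).

This estimate is a nonlinear relative of the weak-type inequality for the Riesz projection, whose sharp form was studied by Osękowski [12].

### 3. Derivation of Eq. (7b)

The argument adapts to the half-plane a classical comparison between the first and last coefficients of a polynomial, of the kind found in Visser's inequality [13].

Set $c=m/\rho-1>0$. If $c\ge1$, Eq. (7b) is immediate, so assume $c<1$. For complex $\epsilon$ with $|\epsilon|<1$, define

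$$
F(z)=U_c\,\frac{BR/Q-\rho\epsilon^*B}{Q-\rho\epsilon}. \tag{A7}
$$

Because $|Q|\ge\rho$, this function is bounded and analytic in the upper half-plane. On the real axis, $R/Q=\kappa Q^*$ with $\kappa=R/|Q|^2$, so

$$
|F|=|U_c|\,\frac{|\kappa Q-\rho\epsilon|}{|Q-\rho\epsilon|}.
$$

On $\Omega$, $\kappa=1$ and $|F|=1$. Outside $\Omega$, we have $0\le\kappa\le1$ and $|Q-\rho\epsilon|\ge m-\rho=c\rho$. Therefore

$$
c\,|\kappa Q-\rho\epsilon|\le c\kappa|Q-\rho\epsilon|+(1-\kappa)c\rho\le|Q-\rho\epsilon| .
$$

Thus $|F|\le1$ throughout the upper half-plane.

At $z=iy$, multiply this inequality by $|Q-\rho\epsilon|$ and let $\epsilon\to Q(iy)/|Q(iy)|$. Since $BR=O(y^{-2})$,

$$
\rho\,|U_c(iy)B(iy)|\le|Q(iy)|-\rho+O(y^{-2})=\rho c+O(y^{-2}).
$$

By Eqs. (A2) and (A3), the constant terms cancel again. The next order gives $W\ln(1/c)\le\pi N(\Gamma_0+\gamma)$, which is Eq. (7b).

## Appendix B: Reflection spectrum of the graded chain

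Adding $\pi$ to $k_0d$ only changes the signs of alternate atomic amplitudes, so we set $k_0d=\theta$. The map $H\to-H^*$ reverses the signs of all $\omega_j$ and of $\theta$. This gives the equivalence between reversing the gradient and replacing $\theta$ by $\pi-\theta$.

Let $x=(\omega-\omega_0)/\Delta+i\eta$, with $\eta=\gamma/(2\Delta)$. We assume that $x$ is not an integer. In the excluded case a lossless atom is exactly resonant, so $|r|=1$ and Eqs. (9) and (11) hold trivially.

Define $p_j=\sqrt{\Gamma_0/2}\,(Gu)_j$ and the field $E_j=e^{i\theta j}-i\sum_le^{i\theta|j-l|}p_l$. The equation $(\omega-H)Gu=u$ becomes $p_j=\alpha E_j/(x-j)$. At every occupied site, therefore,

$$
E_{j+1}+E_{j-1}-2\cos\theta\,E_j=\frac{2\alpha\sin\theta}{x-j}\,E_j . \tag{B1}
$$

The field equals $e^{i\theta j}+re^{-i\theta j}$ up to the first atom and $te^{i\theta j}$ from the last atom onward. The latter form fixes the solution of Eq. (B1) up to a factor.

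### 1. Derivation of Eq. (9)

We solve Eq. (B1) by Laplace's method. Put $n=j-x$ and

$$
Z(q)=\frac{\sin[(\theta+q)/2]}{\sin[(\theta-q)/2]},\qquad J_k(n)=\int_{I_k}e^{iqn}|Z(q)|^{i\alpha}\,dq,
$$

where $I_1=(-\theta,\theta)$ and $I_2=(\theta,2\pi-\theta)$. The function $h(q)=2(\cos q-\cos\theta)$ vanishes at the endpoints and satisfies $h\,\partial_q\ln|Z|=2\sin\theta$. Integration by parts gives

$$
\begin{aligned}
&(n+1)J_k(n+1)+(n-1)J_k(n-1)-2n\cos\theta\,J_k(n)\\
&\qquad=-i\int_{I_k}\partial_q\big(e^{iqn}h\big)|Z|^{i\alpha}dq=-2\alpha\sin\theta\,J_k(n).
\end{aligned}
$$

Hence $E^{(1)}_j=inJ_1(n)$ and $E^{(2)}_j=-inJ_2(n)$ both solve Eq. (B1).

To find their behavior as $j\to\pm\infty$, let $\sigma=\operatorname{sgn}\operatorname{Re}n$. The function $Z$ is a Möbius transform of $e^{iq}$, and $\operatorname{Im}Z$ has the sign of $\operatorname{Im}q$. Its principal power $Z^{i\alpha}$ is thus bounded and analytic for $\sigma\operatorname{Im}q>0$. The boundary values of this power are $|Z|^{i\alpha}$ on $I_1$ and $e^{-\sigma\pi\alpha}|Z|^{i\alpha}$ on $I_2$.

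We deform each interval into two vertical rays starting at its endpoints. Along these rays, $Z(\pm\theta+i\sigma s)=i\sigma(2\sin\theta/s)^{\pm1}[1+O(s)]$ as $s\to0^+$. Rescaling $s$ in the resulting Laplace integrals yields

$$
n\int_{\pm\theta}^{\pm\theta+i\sigma\infty}e^{iqn}Z^{i\alpha}dq=ie^{-\sigma\pi\alpha/2}\psi_\pm+O(|n|^{-1}),
$$

where

$$
\psi_\pm=c_\pm\,(2\sigma n\sin\theta)^{\pm i\alpha}e^{\pm i\theta n},\qquad c_\pm=\int_0^\infty e^{-s}s^{\mp i\alpha}ds .
$$

The constants $c_\pm$ are complex-conjugate values of Euler's gamma function and are nonzero. The ray at $2\pi-\theta$ contributes the same as the ray at $-\theta$, multiplied by $e^{2\pi in}=w^{-1}$, where $w=e^{2\pi ix}$. Up to $O(|n|^{-1})$, we obtain

$$
E^{(1)}=e^{-\sigma\pi\alpha/2}(\psi_+-\psi_-),\qquad E^{(2)}=e^{\sigma\pi\alpha/2}(\psi_+-w^{-1}\psi_-). \tag{B2}
$$

The power-law factors change by $O(|n|^{-1})$ between neighboring sites. Thus $\psi_+$ and $\psi_-$ are asymptotically right- and left-moving waves. Their moduli tend to nonzero constants, with $|\psi_-/\psi_+|\to e^{-2\theta\eta}$.

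Since $a=e^{-2\pi\alpha}$, Eq. (B2) gives, with the same error,

$$
e^{-\pi\alpha/2}E^{(1)}-we^{-3\pi\alpha/2}E^{(2)}=
\begin{cases}(1-aw)\psi_+-(1-a)\psi_-,&j\to-\infty,\\[2pt] \sqrt a\,(1-w)\psi_+,&j\to+\infty.\end{cases} \tag{B3}
$$

For the chain $-L\le j\le L$, the residual left-moving wave at the right end is $O(1/L)$. Adding a multiple $O(1/L)$ of $E^{(1)}$ cancels it exactly and produces the scattering state. Because $|aw|=b<1$, its incident amplitude stays away from zero. Consequently,

$$
\lim_{L\to\infty}|r|=\frac{(1-a)e^{-2\theta\eta}}{|1-aw|},
$$

which is Eq. (9).

### 2. Derivation of Eq. (11)

Midway between sites $j$ and $j+1$, let $\varrho$ be the ratio of the left-moving to the right-moving amplitude. Then

$$
Y\equiv\frac{1-\varrho}{1+\varrho}=-i\cot\frac\theta2\;\frac{E_{j+1}-E_j}{E_{j+1}+E_j}.
$$

Equation (B1) defines a Möbius map $f_j$ that takes $\varrho$ on the right of atom $j$ to $\varrho$ on its left. An atom cannot create flux, so $f_j$ maps the unit disk into itself. The reflection amplitude of any segment is, up to a phase, the composition of its maps evaluated at 0.

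By the Schwarz–Pick lemma [11], such maps do not increase the hyperbolic distance $d_h$. We normalize its line element as $|d\varrho|/(1-|\varrho|^2)=|dY|/(2\operatorname{Re}Y)$, so that $d_h(0,\varrho)=\operatorname{artanh}|\varrho|$.

Split the chain $-L\le j\le L$ into a left tail $j\le0$, the core $1\le j\le N$, and a right tail $j\ge N+1$. Let $r_{\rm left}$, $r$ and $r_{\rm right}$ be their separate reflection amplitudes. The triangle inequality and the Schwarz–Pick lemma give

$$
\operatorname{artanh}|r_{\rm total}|\le\operatorname{artanh}|r_{\rm left}|+\operatorname{artanh}|r|+\operatorname{artanh}|r_{\rm right}| . \tag{B4}
$$

It remains to bound the tails. A fixed point of $f_j$ has $E_{j+1}/E_j=E_j/E_{j-1}=e^{ik}$, where $\cos k=\cos\theta+\alpha\sin\theta/(x-j)$. Its coordinate $Y=\cot(\theta/2)\tan(k/2)$ satisfies

$$
Y^2=\frac{\chi-\ell}{\chi+\ell},\qquad\chi=\mu-j+i\eta . \tag{B5}
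$$

For $|\operatorname{Re}\chi|>\ell$, the root with $\operatorname{Re}Y>0$ gives a fixed point $\varrho_j$ inside the disk.

Consider the curve traced by this root for $\chi=s+i\eta$ with $s\ge s_0>\ell$. It ends at $Y=1$, that is, at $\varrho=0$. Along it, $|dY/Y|=\ell\,ds/|\chi^2-\ell^2|$. Moreover, $|\arg Y|\le\arg(\chi-\ell)$, so $\operatorname{Re}Y/|Y|\ge(s-\ell)/|\chi-\ell|$. Its hyperbolic length is therefore at most

$$
\int_{s_0}^\infty\frac{\ell\,ds}{2(s^2-\ell^2)}=\frac12\operatorname{artanh}\frac{\ell}{s_0}. \tag{B6}
$$

The same bound holds for $s\le-s_0$, because $\chi\to-\chi^*$ induces the isometry $Y\to1/Y^*$.

For a tail occupying the sites $j_1,\dots,j_2$, we use repeatedly that $f_j$ does not increase the distance to $\varrho_j$. This gives

$$
\operatorname{artanh}|r_{\rm tail}|\le d_h(0,\varrho_{j_1})+\sum_{j=j_1}^{j_2-1}d_h(\varrho_j,\varrho_{j+1})+d_h(\varrho_{j_2},0).
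$$

The fixed points lie in order on the curve, so the right side is at most twice the length in Eq. (B6). We may take $s_0=\mu$ for the left tail and $s_0=N+1-\mu$ for the right tail, independently of $L$. Letting $L\to\infty$ in Eq. (B4) and using $\sqrt{R_\infty}\ge\rho_\infty$ proves Eq. (11).

### 3. Derivation of Eq. (12)

The upper bound is Eq. (4). For the lower bound, take

$$
\theta=N^{-1/3},\qquad\Delta=\Delta_*(1-CN^{-1/3}),\qquad N^{2/3}\le\mu\le N+1-N^{2/3},
$$

with a constant $C>0$. Then $\ell=O(N^{1/3})$, and both end terms in Eq. (11) are $O(N^{-1/3})$. The effect of the factor $e^{-\theta\gamma/\Delta}$ is of the same order. Thus

$$
\operatorname{artanh}|r|\ge\operatorname{artanh}\rho+\Big[\frac{\Delta_*|\Phi'(\Delta_*)|}{1-\rho^2}\,C-C'+o(1)\Big]N^{-1/3},
$$

where $C'$ depends only on $\rho$ and $\gamma/\Gamma_0$. Since $\Phi'(\Delta_*)\ne0$, a large enough $C$ makes the bracket positive for all large $N$. Then $R\ge\rho^2$ on an interval of width

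$$
(N+1-2N^{2/3})\Delta=N\Delta_*\big[1-O(N^{-1/3})\big].
$$

For $\gamma=0$, the same argument applies with $\theta=\pi/2$, $\Delta=\Delta_*(1-CN^{-1/2})$ and $N^{1/2}\le\mu\le N+1-N^{1/2}$. The relative error is then $O(N^{-1/2})$.
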